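\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\T{{\mathbf T}}
\def\B{{\mathbf B}}
\def\Gal{\mathrm{Gal}}
\def\Aut{\mathrm{Aut}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\Sp{\mathrm{Sp}}
\def\I{{\mathcal I}}
\def\II{{{\mathcal I}_{v,X}}}
\def\GG{{\mathfrak G}}
\def\nn{{\mathfrak n}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Inertia groups and averaged projections]
{Inertia groups of abelian varieties and averaged projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite quotient of the inertia group measures the failure of an
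abelian variety to have semistable reduction at a discrete valuation.
Silverberg and Zarhin identified this quotient with a group of connected
components, and embedded it in the product of a general linear group over
$\Z$ and an $\ell$-adic symplectic group. We give a short proof of their
results, in which the perfect invariant symplectic form is given by a
closed formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field with a discrete valuation $v$, let $\I_v$ be an inertia
group at $v$, and let $\ell$ be a prime other than the residue
characteristic. For an abelian variety $X$ over $F$, the elements of $\I_v$
that are unipotent on the $\ell$-adic Tate module form a subgroup $\II$,
first considered by Grothendieck (pp.~354--355 of \cite{SGA}). Put
$G_{v,X}=\I_v/\II$. The main results of Silverberg and Zarhin on these
groups are Theorems 4.2 and 5.2 of \cite{SZ}. We reprove both in full,
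with no restriction on $F$ or on the residue field. They carry the same
numbers here.

In \S\ref{linear} we treat the algebraic core of the matter. A finite group
$G$ of order prime to $\ell$ preserves a $\Z_\ell$-lattice and a
non-degenerate alternating form $e$, and one needs a \emph{perfect}
invariant alternating form on the same lattice. We show that
$$
e'(x,y)=\sum_i \ell^{-i}e(P_ix,P_iy)
$$
is such a form, where the $P_i$ are the averages over $G$ of the projections
of an arbitrary Jordan splitting. The proof in \cite{SZ} (Proposition 3.3)
is an induction on the rank, each step of which lifts a decomposition of a
modular representation to characteristic zero. Here it suffices to observe
that one matrix is unitriangular modulo $\ell$.

In \S\ref{properties} we show that $G_{v,X}$ is the group of components of
the Zariski closure of the $\ell$-adic image of $\I_v$, and that $\II$
detects semistable reduction and does not depend on $\ell$. We do so by
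exhibiting the identity component as an affine space $1+\nn$ with
$\nn^2=0$. This removes three results on which the original proof depends:
Theorem 5.2 and Proposition 2.5 of \cite{SZconn}, and Th\'eor\`eme 4.3 of
\cite{SGA}. The Galois criterion for semistable reduction is not assumed
either.

In \S\ref{restrictions} we obtain the embedding
$$
G_{v,X}\hookrightarrow \GL_{t-t_v}(\Z)\times\Sp_{2(a-a_v)}(\Q_\ell),
$$
with $\Z_\ell$ in place of $\Q_\ell$ when $\ell$ does not divide
$\#G_{v,X}$. The integers $t_v,a_v$ are the toric and abelian ranks of the
reduction at $v$, and $t,a$ are those of the semistable reduction. Apart
from the formula above, the integral statements need only the extension of
one linear form, which replaces Lemma 3.4 and Proposition 3.5 of \cite{SZ}.
No result of \cite{SZ} is used anywhere. The classical facts about abelian
varieties that we quote are collected in \S\ref{prelim}, and all of them
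also underlie the original proof.

Several of the ideas are not new. Lemma \ref{coiso} is Grothendieck's (see
3.5 of \cite{SGA}), and we include its short proof. Integrality is obtained
from the action of inertia on a special fiber, as in Theorem 2 of \cite{ST}
and \S4 of \cite{SGA}. For Theorem \ref{embed}(i) we keep the idempotent and
the unipotence argument of \cite{SZ}. The sublattices attached to a Jordan
splitting are standard (see \S\S82 and 91 of \cite{OMeara}), and averaging a
projection goes back to Maschke. We have not found the formula for $e'$
elsewhere. The closest later results are Theorem 5.1 of \cite{SZpol} and
Theorem A of \cite{Serre}, the latter drawing on work of Thompson. They
construct invariant forms modulo $\ell$ by passing to an almost self-dual
lattice, and they allow $\ell$ to divide $\#G$. To reach Proposition
\ref{formula} along that route one must also return to the given lattice by
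the Brauer--Nesbitt theorem, and then lift the form. For further work on the
groups $G_{v,X}$, see the survey \cite{Philip}.

\section{Notation and preliminaries}
\label{prelim}

Let $d=\dim X$, and let $p\ge 0$ be the residue characteristic, so that
$\ell\ne p$. Choose a valuation $\bar v$ above $v$ on a separable closure
$F^s$, with inertia group $\I_v\subseteq\Gal(F^s/F)$. We write $T_\ell$ for
the Tate module of a commutative algebraic group, and
$V_\ell=T_\ell\otimes\Q_\ell$. Put $V=V_\ell(X)$, let
$\rho_\ell:\I_v\to\GL(V)$ be the Galois action, and let $\GG$ be the Zariski
closure of $\rho_\ell(\I_v)$, with identity component $\GG^0$.

A $\Z_\ell$-valued alternating form on a $\Z_\ell$-lattice $\M$ is
\emph{perfect} if it identifies $\M$ with $\Hom(\M,\Z_\ell)$, that is, if its
determinant is a unit. Fix a polarization $\lambda$ of $X$. Its Weil pairing
$$
E_\lambda:T_\ell(X)\times T_\ell(X)\to\Z_\ell(1)\cong\Z_\ell
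$$
is alternating, non-degenerate and $\I_v$-invariant, and is perfect when
$\ell$ does not divide $\deg\lambda$ (\S\S1.0 and 2.5 of \cite{SGA}). The
symbol $\perp$ refers to $E_\lambda$ on $V$.

The letter $u$ always stands for the restriction of $\bar v$ to a finite
extension $K\subseteq F^s$ of $F$. Its inertia group is
$\I_u=\I_v\cap\Gal(F^s/K)$. Let $X_u$ be the geometric special fiber of the
N\'eron model of $X$ at $u$. Its identity component is an extension of an
abelian variety $\B_u$ by the product of a torus $\T_u$ and a unipotent
group. This gives an exact sequence
\begin{equation}
\label{tate}
0\to T_\ell(\T_u)\to T_\ell(X_u)\to T_\ell(\B_u)\to 0
\end{equation}
of lattices of ranks $t_u$, $t_u+2a_u$ and $2a_u$, where $t_u=\dim\T_u$ and
$a_u=\dim\B_u$. By definition, $X$ has semistable reduction at $u$ when
$t_u+a_u=d$.

\begin{thm}[Grothendieck, Serre--Tate]
\label{classical}
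\leavevmode
\begin{enumerate}
\item[(i)] There is a finite Galois extension $L$ of $F$ such that $X$ has
semistable reduction at $w=\bar v|_L$.
\item[(ii)] For every $u$, reduction identifies $T_\ell(X)^{\I_u}$ with
$T_\ell(X_u)$.
\item[(iii)] For every $u$, we then have
$V_\ell(\T_u)=V^{\I_u}\cap(V^{\I_u})^\perp$.
\end{enumerate}
\end{thm}

These are the semistable reduction theorem (3.6 of \cite{SGA}), Lemma 2 of
\cite{ST} (also \S2.2 of \cite{SGA}), and the orthogonality theorem (2.4 and
(2.5.2) of \cite{SGA}).

From now on, fix any $L$ and $w$ as in (i). The N\'eron mapping property
provides a homomorphism $\iota:X_v\to X_w$, and an action of $\I_v$ on the
algebraic group $X_w$ that fixes the image of $\iota$ pointwise. On Tate
modules these induce the inclusion
$T_\ell(X)^{\I_v}\subseteq T_\ell(X)^{\I_w}$ and the Galois action (see
(3.1.1) and \S4.2 of \cite{SGA}).

We also need the following (Theorems 3 and 4 in \S19 of \cite{Mumford}).

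\begin{thm}[Weil]
\label{weil}
Let $Y$ be an abelian variety over a field of characteristic $p\ge0$. Then
$\End(Y)$ acts faithfully on $V_\ell(Y)$, and each endomorphism has a
characteristic polynomial in $\Z[x]$ that is the same for all $\ell\ne p$.
\end{thm}

Call a subspace $C\subseteq V$ \emph{coisotropic} if $C^\perp\subseteq C$.
A subspace that contains a coisotropic subspace is itself coisotropic.

\begin{lem}
\label{coiso}
\leavevmode
\begin{enumerate}
\item[(i)] $X$ has semistable reduction at $u$ if and only if $V^{\I_u}$ is
coisotropic.
\item[(ii)] If $\sigma,\tau\in\I_v$ fix a coisotropic subspace $C$
pointwise, then $(\tau-1)(\sigma-1)=0$ on $V$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{classical}, $(V^{\I_u})^\perp$ has dimension $2d-2a_u-t_u$
and meets $V^{\I_u}$ in dimension $t_u$. These numbers agree exactly when
$t_u+a_u=d$, which proves (i). For (ii), if $x\in V$ and $y\in C$ then
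$E_\lambda(\sigma x-x,y)=E_\lambda(x,\sigma^{-1}y-y)=0$. Thus
$(\sigma-1)V\subseteq C^\perp\subseteq C$, and $\tau-1$ kills $C$.
\end{proof}

\section{Linear Algebra}
\label{linear}

Let $e$ be a non-degenerate alternating form on a finite-dimensional
$\Q_\ell$-vector space, and let $\M$ be a $\Z_\ell$-lattice in that space.
By the normal form for alternating matrices over a principal ideal domain
(\S5, no.~1 of \cite{Bourbaki}), $\M$ is an orthogonal direct sum of
lattices of rank two. In particular, $\Aut(\M,e)\cong\Sp_{2n}(\Z_\ell)$ if
$e$ is perfect on $\M$ and the rank is $2n$. In general, grouping the
summands by the valuation of $e$ on them gives a \emph{Jordan splitting}:
an orthogonal decomposition $\M=\bigoplus_{i\in\Z}\M_i$ such that
$\ell^{-i}e$ is perfect on $\M_i$. Let $\pi_i\in\End(\M)$ be the projection
onto $\M_i$.

\begin{prop}
\label{formula}
Suppose a finite group $G$, of order $r$ prime to $\ell$, acts linearly on
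$\M$ and preserves $e$. Put
$$
P_i=\frac1r\sum_{g\in G}g\pi_ig^{-1},\qquad
e'(x,y)=\sum_i\ell^{-i}e(P_ix,P_iy).
$$
Then $e'$ is a $G$-invariant alternating form that is $\Z_\ell$-valued and
perfect on $\M$.
\end{prop}

\begin{proof}
The form $e'$ is alternating, and it is invariant because each $P_i$
commutes with $G$. We compare it with the perfect form
$f(x,y)=\sum_i\ell^{-i}e(\pi_ix,\pi_iy)$. Let
$$
\N_i=\{x\in\M: e(x,\M)\subseteq\ell^i\Z_\ell\}
=\bigoplus_{j<i}\ell^{i-j}\M_j\oplus\bigoplus_{j\ge i}\M_j .
$$
This lattice is $G$-stable and contains $\M_i$, so it contains $P_i\M$. For
$x,y\in\N_i$, the $j$-th term of
$\ell^{-i}e(x,y)=\sum_j\ell^{j-i}f(\pi_jx,\pi_jy)$ lies in
$\ell^{|i-j|}\Z_\ell$. Hence $e'$ is $\Z_\ell$-valued on $\M$, and
$$
e'(x,y)\equiv\sum_i f(\pi_iP_ix,\pi_iP_iy)=f(hx,hy)\pmod\ell,
$$
where
$$
h=\sum_i\pi_iP_i=\frac1r\sum_{g\in G}\Bigl(\sum_i\pi_ig\pi_i\Bigr)g^{-1}.
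$$
Since $g\M_i\subseteq\N_i$, every $g\in G$ is block lower triangular modulo
$\ell$, and $\sum_i\pi_ig\pi_i$ is its block diagonal part. So modulo $\ell$
each of the $r$ terms averaged in $h$ is block lower triangular with
identity blocks on the diagonal, and the same holds for $h$. Therefore
$\det h\equiv1$ and $\det e'\equiv\det f\not\equiv0\pmod\ell$.
\end{proof}

\begin{rem}
The $\M_i$ need not be $G$-stable, and it would not do to average $f$
itself. For example, take $\ell=5$, let $e$ be the tensor product of the
symmetric form $\mathrm{diag}(1,5)$ with a perfect alternating form of rank
two, and let $G$ be generated by the reflection of the first factor in the
vector $(1,2)$. Modulo $5$, the first factor of the average of $f$ has matrix
$\frac12\left(\begin{smallmatrix}3&1\\1&2\end{smallmatrix}\right)$, which is
singular.
\end{rem}

\section{Properties of $\II$}
\label{properties}

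We start from the definition used in \cite{SZ}. Part (ii) of the theorem
shows that it agrees with the one in the introduction.

\begin{defn}
Let $\II=\{\sigma\in\I_v:\rho_\ell(\sigma)\in\GG^0\}$ and
$G_{v,X}=\I_v/\II\cong\GG/\GG^0$.
\end{defn}

Put $A=V^{\I_w}=V_\ell(X_w)$. By Lemma \ref{coiso}(i), $A$ is coisotropic.
Since $L/F$ is Galois, $\I_v$ acts on $A$, through the finite group
$\I_v/\I_w$.

\begin{thm}[Silverberg--Zarhin]
\label{main}
The group $\II$ is the kernel of the action of $\I_v$ on $A$, and so is open
and normal in $\I_v$. Moreover:
\begin{enumerate}
\item[(i)] Among the open subgroups of $\I_v$ whose image under $\rho_\ell$
has Zariski closure $\GG^0$, the group $\II$ is the largest.
\item[(ii)] An element of $\I_v$ lies in $\II$ if and only if it is
unipotent on $V$.
\item[(iii)] For every $u$, these conditions are equivalent:
\begin{enumerate}
\item[(a)] the reduction of $X$ at $u$ is semistable,
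\item[(b)] $\I_u\subseteq\II$,
\item[(c)] $\rho_\ell(\I_u)$ has Zariski closure $\GG^0$.
\end{enumerate}
\item[(iv)] The reduction of $X$ at $v$ is semistable exactly when
$\II=\I_v$.
\item[(v)] The group $\II$ is the same for all $\ell\ne p$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $H$ be the kernel of the action of $\I_v$ on $A$. It is normal, and it
is open because it contains $\I_w$. Let $\nn\subseteq\End(V)$ be the
$\Q_\ell$-span of the operators $\rho_\ell(\sigma)-1$ with $\sigma\in H$. By
Lemma \ref{coiso}(ii) we have $\nn^2=0$, so
$\sigma\mapsto\rho_\ell(\sigma)-1$ is a homomorphism from $H$ to the
additive group $\nn$. An open subgroup $H'\subseteq H$ has finite index, so
its image still spans $\nn$. That image contains the $\Z$-span of a basis,
and is therefore Zariski dense in $\nn$. Thus, for every such $H'$, the
Zariski closure of $\rho_\ell(H')$ is the connected group $1+\nn$. As $H$
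has finite index in $\I_v$, it follows that $\GG^0=1+\nn$.

For $\sigma\in\I_v$ we now have
$$
\sigma\in H\ \Longrightarrow\ \rho_\ell(\sigma)\in\GG^0
\ \Longrightarrow\ \rho_\ell(\sigma)\text{ is unipotent}
\ \Longrightarrow\ \sigma\in H .
$$
The last step holds because $\sigma$ has finite order on $A$, and in
characteristic zero a unipotent operator of finite order is trivial. This
proves $\II=H$ and (ii). Together with the first paragraph and the
definition of $\II$, it gives (i) and the equivalence of (b) and (c).

If (a) holds, then $\I_u$ acts unipotently by the two parts of Lemma
\ref{coiso}, and (b) follows from (ii). If (b) holds, then $V^{\I_u}$
contains $A$ and so is coisotropic, which gives (a). Taking $u=v$ yields
(iv). Finally, $H=\I_u$ when $K$ is the fixed field of
$H/\I_w\subseteq\Gal(L/F)$. By (iii), $\II$ is therefore the largest of the
groups $\I_u$ for which the reduction at $u$ is semistable. This description
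does not involve $\ell$, and (v) follows.
\end{proof}

\section{Restrictions on $G_{v,X}$}
\label{restrictions}

Write $G=G_{v,X}$, $t=t_w$ and $a=a_w$. By Theorem \ref{main}, $G$ acts
faithfully on $A$. Since $A$ is coisotropic, Theorem \ref{classical}(iii)
and \eqref{tate} give
$$
A^\perp=V_\ell(\T_w),\qquad \bar A:=A/A^\perp=V_\ell(\B_w).
$$
The pairing $E_\lambda$ induces a non-degenerate $G$-invariant alternating
form $e_\lambda$ on $\bar A$, which is $\Z_\ell$-valued on
$T_\ell(\B_w)=T_\ell(X_w)/T_\ell(\T_w)$.

\begin{defn}
Let $\T$ be the torus $\T_w/\iota(\T_v)$. Let $W_\ell$ be the
$e_\lambda$-orthogonal complement in $\bar A$ of the image of
$V_\ell(X_v)$. Let $S_\ell=W_\ell\cap T_\ell(\B_w)$, which is the orthogonal
complement in $T_\ell(\B_w)$ of the image of $T_\ell(X_v)$.
\end{defn}

We have $V_\ell(\T)=A^\perp/V_\ell(\T_v)$, so $\dim\T=t-t_v$. A basis of the
cocharacter lattice identifies $\Aut(\T)$ with $\GL_{t-t_v}(\Z)$, and this
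group acts faithfully on $V_\ell(\T)$. Hence the action of $\I_v$ on $\T$
factors through $G$.

In \cite{SZ}, the field $F$ is first replaced by the maximal unramified
extension of its completion, and $L$ is the field cut out by $\II$. That is
a special case of the present setting.

\begin{thm}[Silverberg--Zarhin]
\label{embed}
\leavevmode
\begin{enumerate}
\item[(i)] The space $W_\ell$ and the lattice $S_\ell$ are $G$-stable and
independent of $\lambda$. The $G$-invariant alternating form $e_\lambda$ is
non-degenerate on $W_\ell$, and the actions of $G$ on $\T$ and $W_\ell$
define an injection
$$
G\hookrightarrow\Aut(\T)\times\Aut(W_\ell,e_\lambda)
\cong\GL_{t-t_v}(\Z)\times\Sp_{2(a-a_v)}(\Q_\ell).
$$
Its first component does not depend on $\ell$. For each $g\in G$, the
characteristic polynomial of $g$ on $W_\ell$ lies in $\Z[x]$ and does not
depend on $\ell$.
\item[(ii)] Suppose $\ell$ is prime to $\deg(\lambda)\,\#G$. Then
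$e_\lambda$ is perfect on $S_\ell$, and the image of $G$ lies in
$$
\Aut(\T)\times\Aut(S_\ell,e_\lambda)
\cong\GL_{t-t_v}(\Z)\times\Sp_{2(a-a_v)}(\Z_\ell).
$$
\item[(iii)] Suppose $\ell$ is prime to $\#G$. Then every $G$-stable
$\Z_\ell$-lattice $\M$ in $W_\ell$ carries a perfect $G$-invariant
alternating form $e'$, and so
$$
G\hookrightarrow\Aut(\T)\times\Aut(\M,e')
\cong\GL_{t-t_v}(\Z)\times\Sp_{2(a-a_v)}(\Z_\ell).
$$
\end{enumerate}
\end{thm}

\begin{proof}
(i) The idempotent $\eps=\frac1{\#G}\sum_{g\in G}g$ is self-adjoint on $A$
and on $\bar A$, and $\eps A=V^{\I_v}=V_\ell(X_v)$. So $W_\ell$, the
orthogonal complement of $\eps\bar A$, is the kernel of $\eps$ on $\bar A$.
It follows that $W_\ell$ and $S_\ell$ are $G$-stable and independent of
$\lambda$, and that there is an orthogonal decomposition
\begin{equation}
\label{split}
\bar A=\eps\bar A\oplus W_\ell .
\end{equation}
In particular $e_\lambda$ is non-degenerate on $W_\ell$. For $x\in\eps A$
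and $y\in A$ we have $E_\lambda(x,y)=E_\lambda(x,\eps y)$. Hence, by Theorem
\ref{classical}(iii),
$$
\eps A\cap A^\perp=\eps A\cap(\eps A)^\perp=V_\ell(\T_v).
$$
Thus $\eps\bar A=V_\ell(X_v)/V_\ell(\T_v)$ has dimension $2a_v$, and
$\dim W_\ell=2(a-a_v)$.

If $g\in G$ is trivial on $\T$ and on $W_\ell$, then it is trivial on each
successive quotient of $0\subseteq V_\ell(\T_v)\subseteq A^\perp\subseteq A$.
It is then unipotent of finite order on $A$, so $g=1$.

The actions of $\I_v$ on $\T$ and $\B_w$ are defined without reference to
$\ell$. By \eqref{split}, the characteristic polynomial of $g$ on $W_\ell$
is its characteristic polynomial on $V_\ell(\B_w)$ divided by
$(x-1)^{2a_v}$. Theorem \ref{weil} now completes the proof of (i).

(ii) As $e_\lambda$ is non-degenerate on $S_\ell$, we must show that it
represents every $\phi\in\Hom(S_\ell,\Z_\ell)$. Let
$\N=T_\ell(X_w)=T_\ell(X)\cap A$, and write $y\mapsto\bar y$ for the
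surjection $\N\to T_\ell(\B_w)$. Since $\eps\in\Z_\ell[G]$, we have
$(1-\eps)\bar y\in S_\ell$ for all $y\in\N$. The linear form
$y\mapsto\phi((1-\eps)\bar y)$ extends from the direct summand $\N$ to
$T_\ell(X)$, where $E_\lambda$ is perfect. So there is an $x\in T_\ell(X)$
with
$$
E_\lambda(x,y)=\phi\bigl((1-\eps)\bar y\bigr)\qquad\text{for all }y\in\N .
$$
The right side vanishes on $T_\ell(\T_w)$, which spans $A^\perp$. Hence
$x\in T_\ell(X)\cap A=\N$. For $s\in S_\ell$ we obtain
$\phi(s)=e_\lambda(\bar x,s)=e_\lambda((1-\eps)\bar x,s)$, and
$(1-\eps)\bar x\in S_\ell$, as required.

(iii) Take for $e'$ the form that Proposition \ref{formula} attaches to
$e_\lambda$ and a Jordan splitting of $\M$.
\end{proof}

The variant stated as Theorem 5.3 of \cite{SZ} follows as well. Let $\B$ be
the quotient of $\B_w$ by the image of the identity component of $X_v$. Then
$V_\ell(\B)=\bar A/\eps\bar A\cong W_\ell$, so by Theorem \ref{weil} the
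action of $\I_v$ on $\B$ factors through $G$.

\begin{cor}
Suppose $\delta$ is a $G$-invariant polarization of $\B$ of degree prime to
$\ell$. Then there are injections
$$
G\hookrightarrow\Aut(\T)\times\Aut(\B,\delta)\hookrightarrow
\GL_{t-t_v}(\Z)\times\Sp_{2(a-a_v)}(\Z_\ell),
$$
with the integrality and independence properties of Theorem
{\rm\ref{embed}(i)}. If $a-a_v\le1$, such a $\delta$ exists for every
$\ell\ne p$.
\end{cor}

\begin{proof}
The first map is injective by Theorem \ref{embed}(i). The second is given by
the action on $T_\ell(\B)$, on which the Weil pairing of $\delta$ is perfect,
and its properties follow from Theorem \ref{weil}. If $\dim\B\le1$, then $\B$
has a unique principal polarization, which is therefore invariant.
\end{proof}

\end{document}
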